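\documentclass[12pt,reqno]{amsart}
\usepackage{geometry,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\Sm}{\mathbb S^{n-1}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\Per}{\operatorname{Per}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Neumann eigenvalues beyond the hemisphere]{The sharp dimension-free bound for the first Neumann eigenvalue beyond the hemisphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a domain occupying a fraction $v\ge 1/2$ of the unit sphere $\Sn$ has first positive Neumann eigenvalue at most $n-(2v-1)(1-v)/v$, whatever its topology or position. For every $v$, this bound equals the supremum up to an error $O(1/n)$. We also identify the nearly optimal domains in high dimension: they consist of a solid hemisphere together with a finely perforated part of constant density $2v-1$ in the opposite hemisphere.
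\end{abstract}

\maketitle

\section{Introduction}

Let $\Sn\subset\R^{n+1}$ be the unit sphere, $n\ge2$, with its volume normalized to be a probability measure. For a measurable set $\Om$ of volume $|\Om|>0$, put
\[
\mu_1(\Om)=\inf\left\{\frac{\int_\Om|\nabla u|^2}{\int_\Om u^2}\ :\ u\in H^1(\Sn),\ \int_\Om u=0,\ \int_\Om u^2>0\right\}.
\]
On a Lipschitz domain this is the first positive Neumann eigenvalue of the Laplacian. It equals $n$ on a hemisphere and on the whole sphere. We study the extremal value
\[
M_n(v)=\sup\{\mu_1(\Om):\ \Om\subset\Sn\text{ a Lipschitz domain},\ |\Om|=v\}.
\]

In Euclidean space the ball is the maximizer, by Szeg\H{o} \cite{Sz} and Weinberger \cite{We}. On the sphere, the geodesic ball is maximal among domains contained in a hemisphere (Ashbaugh and Benguria \cite{AB}), a condition weakened by Bucur, Martinet and Nahon \cite{BMN}. It is also maximal among simply connected domains of $\mathbb S^2$. This was proved by Bandle \cite{Ba} for $v\le1/2$, by Langford and Laugesen \cite{LL} for $v\le0.94$, and by Provenzano and Savo \cite{PS} for all $v$.

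Without such hypotheses the ball can lose. Martinet \cite{Ma} observed this numerically. Bucur, Laugesen, Martinet and Nahon \cite{BLMN} proved it on $\mathbb S^2$ for $v$ above about $0.81$, by cutting four small holes in a cap. They also gave evidence that ``helmets'', made of a cap and thin straps, win at smaller areas. Annular counterexamples were then found in \cite{PS}, and counterexamples in every dimension by Hu, Liu, Wu and Zou \cite{HLWZ}.

These constructions are perturbative. They do not say how large $\mu_1$ can be once the ball has lost, or what should replace the ball. The general upper bounds do not say so either. The bound by a ball of half the volume \cite{BMN}, and Hersch's bound $2/v$ on $\mathbb S^2$ \cite{He}, are both larger than $n$. Indeed, no argument that also applies to densities can give a bound below $n$, because a constant density has eigenvalue $n$.

We answer both questions in high dimension, for every $v>1/2$, by means of an inequality that holds in all dimensions. Define
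\[
\beta(v)=\frac{(2v-1)(1-v)}{v}.
\]
On $[1/2,1]$ this function vanishes at the endpoints and has maximum $3-2\sqrt2<0.172$, at $v=1/\sqrt2$.

\begin{theorem}\label{main}
{\rm(a)} Let $n\ge2$. Every measurable set $\Om\subset\Sn$ of volume $v\ge1/2$ satisfies
\begin{equation}\label{mainineq}
\mu_1(\Om)\le n-\frac{(2v-1)(1-v)}{v}.
\end{equation}
Up to null sets, equality holds only for hemispheres and the whole sphere.

{\rm(b)} Let $n\ge16$ and $1/2<v<1$. There are star-shaped Lipschitz domains $\Om_j\subset\Sn$ of volume $v$ with
\[
\liminf_{j\to\infty}\mu_1(\Om_j)\ge n-\Big(1+\frac8n\Big)\beta(v).
\]
Consequently, for every $v\in[1/2,1]$,
\[
\lim_{n\to\infty}\big(M_n(v)-n\big)=\sup_{n\ge2}\big(M_n(v)-n\big)=-\beta(v).
\]
\end{theorem}

For a domain in $\mathbb S^2$ of ordinary area $A\ge2\pi$, inequality \eqref{mainineq} reads
\[
\mu_1(\Om)\le 2-\frac{(A-2\pi)(4\pi-A)}{2\pi A}.
\]
Martinet \cite{Ma} asked whether the optimal densities he computed can be approached by actual domains. For $1/2<v<1$ their eigenvalue cannot be approached, in any dimension: it is at least $n$, while $M_n(v)\le n-\beta(v)$.

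The second theorem describes all nearly optimal sets. For $f$ of mean zero, write $\|f\|_{-1}=\sup\{\int f\varphi:\|\nabla\varphi\|_{2}\le1\}$, so that $\sqrt n\,\|f\|_{-1}\le\|f\|_2$. Perimeter is normalized by the same factor as volume. With this convention every geodesic ball has perimeter at most $\sqrt n$.

\begin{theorem}\label{shape}
For each $v\in(1/2,1)$ there is a constant $C_v$, independent of $n$, with the following property. Let $\Om\subset\Sn$ be a Lipschitz domain of volume $v$, and put
\[
\varepsilon=n-\beta(v)-\mu_1(\Om)+\frac1n .
\]
Then there is a hemisphere $N$ such that the density $\theta$, equal to $1$ on $N$ and to $2v-1$ off $N$, satisfies
\[
|N\setminus\Om|\le C_v\,\varepsilon^{1/3},\qquad
\sqrt n\,\|1_\Om-\theta\|_{-1}\le C_v\,\varepsilon^{1/2}.
\]
Moreover $\Per(\Om)\ge C_v^{-1}\sqrt{n/\varepsilon}$.
\end{theorem}

By Theorem \ref{main}, maximizing sequences eventually have $\varepsilon=O(1/n)$. Thus the helmets of \cite{BLMN} point to the right picture in high dimension. The solid part is asymptotically a hemisphere, whatever the volume, and the straps become a uniform mesh. The perimeter bound also shows that, for fixed $v$ and large $n$, the geodesic ball misses the supremum by an amount bounded away from zero. By part (b) it is then beaten by star-shaped domains, in contrast with the theorem of \cite{PS} on $\mathbb S^2$.

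The key to the upper bound is a trial map that depends on the fine structure of $\Om$. We start from the piecewise linear map $x-s(x\cdot p)_+p$ and add a corrector built from the solution of a Poisson equation with source $1_\Om$, up to a step function. Such correctors come from the Hashin--Shtrikman bounds for composites \cite{HS}; see \cite{Mi}, and \cite{Li} for the formulation by Hessians of potentials. They exploit the identity $1_\Om^2=1_\Om$, which densities do not satisfy. On the sphere, Bochner's formula yields an additional gain, and this gain absorbs the error caused by the kink of the piecewise linear map. The lower bound uses the coated balls of \cite{HS}, packed in the equator and swept along the meridians.

\subsection*{Open problems}
For $1/2<v<1$ our bounds meet only as $n\to\infty$. Two questions remain.
\begin{itemize}
\item What is the exact value of $M_n(v)$ at intermediate volumes in a fixed dimension, in particular on $\mathbb S^2$?
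\item In a fixed dimension, at exactly which volume does the ball stop being optimal?
\end{itemize}

\subsection*{Overview}
Section \ref{sec_upper} establishes an inequality with remainder terms for arbitrary sets. Section \ref{sec_lower} constructs the perforated domains and estimates their limiting eigenvalue. Theorem \ref{main} is proved in Section \ref{sec_proof}, and Theorem \ref{shape} in Section \ref{sec_shape}.

\section{Trial maps adapted to the holes}\label{sec_upper}

Let $\Om$ be measurable, with volume $v\ge1/2$, and write $\delta=1-v$ and $\beta=\beta(v)$. Integrals with no indicated domain are over $\Sn$. For a map $U:\Sn\to\R^{n+1}$, the norm $|dU|$ is the Hilbert--Schmidt norm, and a colon denotes the corresponding inner product.

Choose a unit vector $p$ such that $\int_\Om x$ is a nonnegative multiple of $p$. Put
\[
z=x\cdot p,\qquad N=\{z>0\},\qquad G=N\setminus\Om,\qquad s=\frac{\int_\Om z}{\int_\Om z_+}.
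\]
Since $\int_\Om z\ge0$, the denominator is positive and $0\le s\le1$. By construction, the map
\[
U_0=x-s\,z_+\,p
\]
has mean zero on $\Om$. Define
\[
\zeta=1_\Om-s1_N,\qquad T=\Big\|\zeta-\int\zeta\Big\|_{-1}^2,\qquad I=\int_Gz^2,\qquad J=\int_\Om|U_0|^2 .
\]
We have $|U_0|^2=1-s(2-s)z_+^2$ and $\int_Nz^2=1/(2n+2)$. Hence
\begin{equation}\label{J}
J=v-\frac{s(2-s)}{2(n+1)}+s(2-s)I,\qquad 0\le J\le v .
\end{equation}

\begin{proposition}\label{key}
If $\mu=\mu_1(\Om)>0$, then
\begin{equation}\label{keyineq}
\begin{split}
\frac{n(n-\mu)}{\mu}\,J\ \ge\ &v\beta+\Big(\frac s2-\delta\Big)^2+s\big(1+(2n+1)(1-s)\big)I\\
&+\Big(\sqrt{nT}-s\sqrt{(n+1)I}\Big)^2 .
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: duality.} Let $U\in H^1(\Sn;\R^{n+1})$ have mean $\bar U$ on $\Om$. Since $\int_\Om U_0=0$,
\begin{equation}\label{dual}
2n\int_\Om U\cdot U_0\le\mu\int_\Om|U-\bar U|^2+\frac{n^2}{\mu}J\le\int_\Om|dU|^2+\frac{n^2}\mu J .
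\end{equation}

\emph{Step 2: the corrector.} Let $\psi\in H^2(\Sn)$ solve $-\Delta\psi=\zeta-\int\zeta$ with $\int\psi=0$. Then $\int|\nabla\psi|^2=T$ and $n\int\psi^2\le T$. Put
\[
\Sigma=\int(\Delta\psi)^2=\int\zeta^2-\Big(\int\zeta\Big)^2,\qquad V=\nabla\psi+\psi\,x ,
\]
where tangent vectors are regarded as vectors in $\R^{n+1}$.

For a tangent vector $X$, the derivative of $\nabla\psi$ in the direction $X$ is $D^2\psi\,X-(X\cdot\nabla\psi)x$, and that of $\psi x$ is $\psi X+(X\cdot\nabla\psi)x$. The normal parts cancel, so
\[
dV=D^2\psi+\psi\,\mathrm{Id},\qquad dx:dV=\Delta\psi+n\psi .
\]
Bochner's formula $\int|D^2\psi|^2=\Sigma-(n-1)T$ gives
\begin{equation}\label{V}
\begin{split}
\int|dV|^2&=\Sigma-(n+1)T+n\int\psi^2\le\Sigma-nT,\\
\int|V|^2&=T+\int\psi^2\le\frac{n+1}{n}\,T .
\end{split}
\end{equation}

\emph{Step 3: expansion.} We apply \eqref{dual} to
\[
U=U_0+V=x+W,\qquad W=V-s\,z_+\,p .
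\]
Write $V_p=V\cdot p$. Using $x\cdot V=\psi$, $|dx|^2=n$ and $|\nabla z|^2=1-z^2$, we find
\begin{align}
\int_\Om U\cdot U_0&=J+\int_\Om\psi-s\int_{\Om\cap N}zV_p,\label{e1}\\
\int_\Om|dU|^2&=nv+2\int_\Om(\Delta\psi+n\psi)-2s\int_{\Om\cap N}(1-z^2)+\int_\Om|dW|^2.\label{e2}
\end{align}
We bound the last integral by the integral over the whole sphere:
\begin{equation}\label{e3}
\int_\Om|dW|^2\le\int|dV|^2-2s\int_N\nabla z\cdot\nabla V_p+s^2\int_N(1-z^2).
\end{equation}
On the equator $\partial N$ the outward normal is $\nu=-p$, so that $\partial_\nu z=-1$ and $V_p=-\partial_\nu\psi$ there. Since $-\Delta z=nz$, Green's formula gives
\begin{equation}\label{e4}
\int_N\nabla z\cdot\nabla V_p=n\int_NzV_p+\int_N\Delta\psi .
\end{equation}

Insert \eqref{e1}--\eqref{e4} into \eqref{dual}. The terms in $\int_\Om\psi$ cancel, leaving
\begin{equation}\label{e5}
\Big(\frac{n^2}\mu-n\Big)J\ge R-2\int\zeta\,\Delta\psi-\int|dV|^2+2ns\int_GzV_p ,
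\end{equation}
where
\[
R=n(J-v)+2s\int_{\Om\cap N}(1-z^2)-s^2\int_N(1-z^2).
\]

\emph{Step 4: evaluation.} By \eqref{J} and $\int_N(1-z^2)=n/(2n+2)$, the terms of $R$ that do not involve $G$ cancel. Thus
\[
R=s(2n+2-ns)I-2s|G| .
\]
Next, $-2\int\zeta\Delta\psi=2\Sigma$. By \eqref{V} and the Cauchy--Schwarz inequality, the last three terms of \eqref{e5} therefore add up to at least
\[
\Sigma+nT-2s\sqrt{n(n+1)IT}.
\]
Finally, since $1_\Om^2=1_\Om$ and $|\Om\cap N|=\frac12-|G|$,
\[
\Sigma=v-2s\Big(\frac12-|G|\Big)+\frac{s^2}2-\Big(v-\frac s2\Big)^2
=\delta(2v-1)+\Big(\frac s2-\delta\Big)^2+2s|G| .
\]
The terms in $|G|$ cancel, and $\delta(2v-1)=v\beta$. Completing the square in $\sqrt{nT}$ leaves $I$ with the coefficient
\[
s(2n+2-ns)-(n+1)s^2=s\big(1+(2n+1)(1-s)\big).
\]
This proves \eqref{keyineq}.
\end{proof}

\section{A solid hemisphere with a perforated complement}\label{sec_lower}

In this section $n\ge3$. We use the coordinates $x=(\om\sin t,\cos t)$, with $t\in[0,\pi]$ and $\om\in\Sm$, and write $S_+=\{t<\pi/2\}$ and $S_-=\{t>\pi/2\}$. Volume on $\Sm$ is also normalized to be $1$. Fix $v\in(1/2,1)$ and put
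\[
c=2v-1,\qquad\rho=1-c,\qquad a=\frac{(n-2)c}{n-1-c},
\]
so that $\beta=c\rho/(1+c)$ and $0<a<c$. Let $w=w_\perp=1$ on $S_+$, and let $w=c$, $w_\perp=a$ on $S_-$. The limiting problem for our domains is
\begin{equation}\label{Lambda}
\Lambda=\inf\left\{\mathcal E(u):\ u\in H^1(\Sn),\ \int wu=0,\ \int wu^2=1\right\},
\end{equation}
where
\[
\mathcal E(u)=\int\Big(w\,(\partial_tu)^2+w_\perp\frac{|\nabla_\om u|^2}{\sin^2t}\Big).
\]

\subsection{Construction of the domains}

We begin with the classical computation for a coated ball \cite{HS}.

\begin{lemma}\label{cell}
Let $d=n-1$, and let $B_r\subset B_1\subset\R^d$ be concentric balls with $r^d=\rho$. For all $f\in H^1(B_1)$ and $\xi\in\R^d$,
\[
\int_{B_1\setminus B_r}|\nabla f|^2\ge a\int_{B_1}\big(2\xi\cdot\nabla f-|\xi|^2\big).
\]
\end{lemma}

\begin{proof}
The function
\[
h(y)=\frac{d-1+\rho|y|^{-d}}{d-1+\rho}\;\xi\cdot y
\]
is harmonic in the shell, and its normal derivative vanishes on $\partial B_r$. On $\partial B_1$ it satisfies $h=\xi\cdot y$ and $\partial_\nu h=a\,\xi\cdot y$, because $a=(d-1)(1-\rho)/(d-1+\rho)$. Hence
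\[
\int_{B_1\setminus B_r}\nabla h\cdot\nabla f=a\int_{B_1}\xi\cdot\nabla f,\qquad
\int_{B_1\setminus B_r}|\nabla h|^2=a\int_{B_1}|\xi|^2 .
\]
Now integrate $|\nabla f|^2\ge2\nabla h\cdot\nabla f-|\nabla h|^2$ over the shell.
\end{proof}

By Vitali's covering theorem, for each $j$ there are finitely many disjoint closed geodesic balls in $\Sm$, of radii less than $1/j$, that cover all but a set of volume at most $1/j$. From each ball remove the concentric closed ball whose volume is smaller by the factor $\rho$. Call the removed balls \emph{cores}, and let $D_j$ be the complement of the cores in $\Sm$. Then $D_j$ is a smooth domain, $|D_j|>c$, and $1_{D_j}\rightharpoonup c$ weakly-$*$ in $L^\infty$. Define
\[
\Om_j=S_+\cup\{(t,\om):\ \pi/2\le t<\pi-\tau_j,\ \om\in D_j\},
\]
where $\tau_j>0$ is chosen so that $|\Om_j|=v$. Since $|D_j|\to c$, we have $\tau_j\to0$. Each $\Om_j$ is a Lipschitz domain, star-shaped with respect to the north pole, and $1_{\Om_j}\rightharpoonup w$.

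\begin{proposition}\label{homog}
$\liminf_{j\to\infty}\mu_1(\Om_j)\ge\Lambda$.
\end{proposition}

\begin{proof}
Pass to a subsequence along which $\mu_1(\Om_j)$ tends to the lower limit, which is finite by Proposition \ref{key}. Let $u_j$ be corresponding eigenfunctions, with $\int_{\Om_j}u_j=0$ and $\int_{\Om_j}u_j^2=1$.

\emph{Compactness.} After rescaling, each ball and its core converge smoothly to the pair $(B_1,B_r)$ of Lemma \ref{cell}. Extend a function from a shell into its core by subtracting its mean over the shell, reflecting, cutting off, and restoring the mean. This defines linear extension operators $H^1(D_j)\to H^1(\Sm)$. They are bounded, uniformly in $j$, both in the $L^2$ norm and in the Dirichlet seminorm; compare \cite{CS}.

Apply these operators to $u_j$ on each parallel with $\pi/2<t<\pi-\tau_j$. They commute with $\partial_t$. Then extend in the same way into the polar cap of radius $\tau_j$. We obtain functions $\tilde u_j$ that are bounded in $H^1(S_-)$ and equal $u_j$ on $\Om_j\cap S_-$.

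Along a further subsequence, $u_j\to u^+$ on $S_+$ and $\tilde u_j\to u^-$ on $S_-$, weakly in $H^1$ and strongly in $L^2$. The traces on the equator converge strongly in $L^2$. They satisfy $1_{D_j}(u_j-\tilde u_j)=0$, and so $c(u^+-u^-)=0$ on the equator. Thus $u^+$ and $u^-$ form a function $u\in H^1(\Sn)$, which satisfies $\int wu=0$ and $\int wu^2=1$.

\emph{Lower semicontinuity.} On $S_+$ the Dirichlet energy is weakly lower semicontinuous. On $S_-$ we treat the two parts of the energy separately. Let $\varphi$ be a smooth function and $X$ a smooth field tangent to the parallels, both supported in a compact subset of $\{\pi/2<t<\pi\}$.

For large $j$,
\[
\int_{\Om_j\cap S_-}(\partial_tu_j)^2\ge\int_{S_-}1_{D_j}\big(2\varphi\,\partial_t\tilde u_j-\varphi^2\big)
\longrightarrow c\int_{S_-}\big(2\varphi\,\partial_tu-\varphi^2\big).
\]
The convergence follows by integrating by parts in $t$, since $1_{D_j}$ does not depend on $t$.

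For the angular part, fix $t$. In each ball, apply Lemma \ref{cell} in normal coordinates, taking $\xi$ to be the value of $X$ at the center. Outside the balls, use $|\nabla f|^2\ge a(2X\cdot\nabla f-|X|^2)$, which holds because $a<1$. Summing gives, for $f\in H^1(\Sm)$,
\[
\int_{D_j}|\nabla_\om f|^2\ge a\int_{\Sm}\big(2X\cdot\nabla_\om f-|X|^2\big)-o(1)\int_{\Sm}\big(1+|\nabla_\om f|^2\big),
\]
where $o(1)$ is uniform in $t$ and $f$. Take $f=\tilde u_j(t,\cdot)$, integrate over an interval of $t$ containing the support of $X$, and let $j\to\infty$. We get
\[
\liminf\int_{\Om_j\cap S_-}\frac{|\nabla_\om u_j|^2}{\sin^2t}\ge a\int_{S_-}\frac{2X\cdot\nabla_\om u-|X|^2}{\sin^2t}.
\]
Taking the supremum over $\varphi$ and $X$ yields $\lim\mu_1(\Om_j)\ge\mathcal E(u)\ge\Lambda$.
\end{proof}

\subsection{The limiting eigenvalue}

\begin{proposition}\label{limit}
If $n\ge16$, then $\Lambda\ge n-b$, where $b=(1+8/n)\beta$.
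\end{proposition}

\begin{proof}
Split a competitor in \eqref{Lambda} as $h(t)+f$, where $f$ has mean zero on every parallel. The two parts are orthogonal for both quadratic forms, and $\int wh=0$.

\emph{The axially symmetric part.} The function $h-h(\pi/2)$ vanishes on the equator, and the first Dirichlet eigenvalue of a hemisphere is $n$. Therefore
\[
\mathcal E(h)\ge n\int w\,\big(h-h(\pi/2)\big)^2\ge n\int wh^2 .
\]

\emph{Reduction to one variable.} By density we may suppose that $f$ is smooth and vanishes near the poles. On each parallel, $\int|\nabla_\om f|^2\ge(n-1)\int f^2$. Note that $(n-1)a=c(n-1-q)$, where
\[
q=\frac{(n-1)\rho}{n-1-c}\le\Big(1+\frac1{n-2}\Big)\rho .
\]
It therefore suffices to prove, for $g\in C_c^\infty(0,\pi)$, that
\[
\int_0^\pi w\Big(g'^2+\frac{n-1-q1_{S_-}}{\sin^2t}\,g^2-(n-b)g^2\Big)\sin^{n-1}t\,dt\ge0 .
\]
Substitute $g=u\sin t$ and integrate by parts on each hemisphere. The boundary terms at the equator vanish because $\cos(\pi/2)=0$. With $u_+(t)=u(t)$, $u_-(t)=u(\pi-t)$ and $\varpi=\sin^{n+1}t$, the claim becomes
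\begin{equation}\label{oned}
\int_0^{\pi/2}\Big[(u_+')^2+bu_+^2+c\,(u_-')^2+c\Big(b-\frac q{\sin^2t}\Big)u_-^2\Big]\varpi\,dt\ge0 .
\end{equation}

\emph{Completing squares.} Let $\phi$ be smooth on $(0,\pi/2]$. Expanding $\int(u_\pm'-\phi u_\pm)^2\varpi\ge0$ gives
\begin{equation}\label{ricc}
\int_0^{\pi/2}(u_\pm')^2\varpi\ge\phi(\tfrac\pi2)\,u(\tfrac\pi2)^2-\int_0^{\pi/2}\mathcal R[\phi]\,u_\pm^2\varpi,
\qquad\mathcal R[\phi]=\frac{(\phi\varpi)'}{\varpi}+\phi^2 .
\end{equation}
Let $m(t)=\varpi(t)^{-1}\int_0^t\varpi$. Since $\cos t\int_0^t\varpi\le\sin^{n+2}t/(n+2)$, we have $m\cot t\le1/(n+2)$. It follows that $m'=1-(n+1)m\cot t>0$, and hence
\[
m(t)^2\le m(\pi/2)^2\le\Big(\int_0^\infty e^{-(n+1)\tau^2/2}\,d\tau\Big)^2\le\frac2n .
\]
Set
\[
K=1+\frac7n,\qquad k=\frac{K\rho}{1+c},\qquad\eta=\frac{\rho}{n-3}.
\]
We use \eqref{ricc} with $\phi_+=ck\,m$ for $u_+$, and with $\phi_-=-k\,m-\eta\cot t$ for $u_-$. The boundary terms cancel in \eqref{oned}, since $\phi_++c\phi_-=0$ at $\pi/2$. It remains to check that $b\ge\mathcal R[\phi_+]$ and $b-q/\sin^2t\ge\mathcal R[\phi_-]$.

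For the first inequality, note that $ck=K\beta$, and that $2K\beta<1/2$ for $n\ge16$. Thus
\[
\mathcal R[\phi_+]=ck+c^2k^2m^2\le K\beta\Big(1+\frac1{2n}\Big)\le b .
\]

For the second, $(\varpi\cot t)'=\varpi\,(n\cot^2t-1)$ gives
\[
b-\frac q{\sin^2t}-\mathcal R[\phi_-]=\big(\eta(n-\eta)-q\big)\cot^2t+\big[b+k-q-\eta-k^2m^2-2k\eta\,m\cot t\big].
\]
The coefficient of $\cot^2t$ is nonnegative, because $\eta(n-\eta)\ge\rho(n-1)/(n-3)\ge q$. Also $b+k\ge(1+c)k=K\rho$ and $k\le K\rho\le K$. The bracket is therefore at least
\[
\frac\rho n\Big(7-\frac n{n-2}-\frac n{n-3}-2K^2-\frac{2Kn}{(n-3)(n+2)}\Big).
\]
Each of the four subtracted terms decreases with $n$. At $n=16$ their sum is less than $1.15+1.24+4.14+0.20<7$. This proves \eqref{oned}.
\end{proof}

\section{Proof of the main result, Theorem \ref{main}}\label{sec_proof}

Part (b) is the combination of Propositions \ref{homog} and \ref{limit}, and the last assertion of the theorem follows from (a) and (b). We now prove (a). The case $v=1$ is immediate.

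Let $v=1/2$ and $\mu=\mu_1(\Om)\ge n$. The left side of \eqref{keyineq} is then nonpositive, so every term on the right vanishes. Hence $s=1$ and $I=0$. Thus $\Om=N$ up to a null set, and $\mu=n$.

Now let $1/2<v<1$, and suppose for contradiction that $\mu\ge n-\beta$. Put $\lambda=\beta/(n-\beta)$. Then
\[
\frac{n(n-\mu)}\mu\le n\lambda=\beta+\lambda\beta<\frac15 .
\]
Write $\sigma=s/2$ and $e=|\sigma-\delta|$. By \eqref{J} and \eqref{keyineq},
\[
n\lambda\Big(v-\frac{2\sigma(1-\sigma)}{n+1}\Big)+n\lambda\,s(2-s)I\ge v\beta+e^2+sI .
\]
Since $n\lambda(2-s)\le1$, the terms in $I$ may be dropped. Using $n\lambda-\beta=\lambda\beta$, we obtain
\[
e^2\le\lambda\Big(v\beta-\frac{2n}{n+1}\,\sigma(1-\sigma)\Big).
\]
Here $2n/(n+1)\ge4/3$. Also $\sigma(1-\sigma)\ge\delta v-e$, because $\sigma\mapsto\sigma(1-\sigma)$ is $1$-Lipschitz on $[0,1]$. Moreover
\[
v\beta-\tfrac43\delta v=\delta\big(\tfrac23v-1\big)\le-\tfrac13\delta .
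\]
Consequently
\[
e^2-\tfrac43\lambda e+\tfrac13\lambda\delta\le0 .
\]
The discriminant of this quadratic in $e$ must be nonnegative, which forces $\lambda\ge3\delta/4$. But $\beta\le\delta$ and $n-\beta>1.8$ give $\lambda<5\delta/9$. This contradiction shows that $\mu_1(\Om)<n-\beta$. \qed

\section{Nearly optimal domains: proof of Theorem \ref{shape}}\label{sec_shape}

We keep the notation of Section \ref{sec_upper}, and let $C$ denote constants depending only on $v$. We first show that
\begin{equation}\label{stab}
nI+n\|1_\Om-\theta\|_{-1}^2\le C\varepsilon .
\end{equation}
The left side is always at most $2$, so we may assume that $\varepsilon$ is small in terms of $v$. By Theorem \ref{main} we then have $0\le n-\mu<1$, and hence
\[
0\le\frac{n(n-\mu)}\mu=(n-\mu)+\frac{(n-\mu)^2}{\mu}\le(n-\mu)+\frac2n\le\beta+2\varepsilon .
\]
Since $J\le v$, each of the last three terms in \eqref{keyineq} is at most $2\varepsilon$.

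The first of these terms gives $|s-2\delta|\le C\sqrt\varepsilon$. As $0<2\delta<1$, the product $s(1-s)$ is bounded below in terms of $v$. The second term then gives $nI\le C\varepsilon$, and the third gives $nT\le C\varepsilon$. Finally, $\theta=2v-1+2\delta1_N$, so that
\[
1_\Om-\theta=\Big(\zeta-\int\zeta\Big)+(s-2\delta)\Big(1_N-\frac12\Big).
\]
Since $\sqrt n\,\|1_N-\frac12\|_{-1}\le\frac12$, estimate \eqref{stab} follows. It contains the second inequality of the theorem.

The slab $\{0<z<r/\sqrt n\}$ has volume at most $r$. Hence
\[
|N\setminus\Om|\le r+\frac{nI}{r^2},
\]
and the choice $r=\varepsilon^{1/3}$ gives the first inequality.

For the perimeter, let $P_\tau=e^{\tau\Delta}$ be the heat semigroup. Nonnegative Ricci curvature gives the dimension-free estimate $\|\nabla P_\tau f\|_\infty\le\|f\|_\infty/\sqrt{2\tau}$; see \cite[Section 4.7]{BGL}. For $|f|\le1$, the divergence theorem then yields
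\[
\int(1_\Om-P_\tau1_\Om)f=-\int_0^\tau\!\!\int_\Om\Delta P_{\tau'}f\,d\tau'\le\sqrt{2\tau}\,\Per(\Om).
\]
Take $f=1_\Om-\theta$. Since $|\Om\setminus N|\ge v-\frac12$,
\[
\delta(2v-1)\le\int_\Om(1-\theta)=\int1_\Om f\le\sqrt{2\tau}\,\Per(\Om)+\frac{\|f\|_{-1}}{\sqrt{2\tau}} .
\]
Minimizing over $\tau$ gives $4\Per(\Om)\,\|f\|_{-1}\ge\delta^2(2v-1)^2$. Together with \eqref{stab}, this is the stated perimeter bound. \qed

\begin{thebibliography}{99}

\bibitem{AB} M. S. Ashbaugh and R. D. Benguria, \emph{Sharp upper bound to the first nonzero Neumann eigenvalue for bounded domains in spaces of constant curvature}, J. London Math. Soc. 52 (1995), 402--416.

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem{Ba} C. Bandle, \emph{Isoperimetric inequality for some eigenvalues of an inhomogeneous, free membrane}, SIAM J. Appl. Math. 22 (1972), 142--147.

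\bibitem{BLMN} D. Bucur, R. S. Laugesen, E. Martinet and M. Nahon, \emph{Spherical caps do not always maximize Neumann eigenvalues on the sphere}, arXiv:2503.15385.

\bibitem{BMN} D. Bucur, E. Martinet and M. Nahon, \emph{Sharp inequalities for Neumann eigenvalues on the sphere}, arXiv:2208.11413.

\bibitem{CS} D. Cioranescu and J. Saint Jean Paulin, \emph{Homogenization in open sets with holes}, J. Math. Anal. Appl. 71 (1979), 590--607.

\bibitem{HS} Z. Hashin and S. Shtrikman, \emph{A variational approach to the theory of the effective magnetic permeability of multiphase materials}, J. Appl. Phys. 33 (1962), 3125--3131.

\bibitem{He} J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris 270 (1970), 1645--1648.

\bibitem{HLWZ} H. Hu, M. Liu, Q. Wu and W. Zou, \emph{Sharp harmonic-mean bounds for Neumann eigenvalues on Riemannian surfaces and counterexamples to geodesic ball optimality on higher-dimensional spheres}, arXiv:2609.35360.

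\bibitem{LL} J. J. Langford and R. S. Laugesen, \emph{Maximizers beyond the hemisphere for the second Neumann eigenvalue}, Math. Ann. 386 (2023), 2255--2281.

\bibitem{Li} L. P. Liu, \emph{Hashin--Shtrikman bounds and their attainability for multi-phase composites}, Proc. R. Soc. A 466 (2010).

\bibitem{Ma} E. Martinet, \emph{Numerical optimization of Neumann eigenvalues of domains in the sphere}, arXiv:2303.12389.

\bibitem{Mi} G. W. Milton, \emph{The Theory of Composites}, Cambridge University Press, 2002.

\bibitem{PS} L. Provenzano and A. Savo, \emph{On the isoperimetric inequality for the first positive Neumann eigenvalue on the sphere}, arXiv:2603.04236.

\bibitem{Sz} G. Szeg\H{o}, \emph{Inequalities for certain eigenvalues of a membrane of given area}, J. Rational Mech. Anal. 3 (1954), 343--356.

\bibitem{We} H. F. Weinberger, \emph{An isoperimetric inequality for the $N$-dimensional free membrane problem}, J. Rational Mech. Anal. 5 (1956), 633--636.

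\end{thebibliography}

\end{document}
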